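\documentclass[12pt]{amsart}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\Av}{Av}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Magic extensions: a short proof]{Magic extensions for
commuting transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Host proved that the cubic extension of any system of commuting
transformations is magic, and deduced the convergence theorem of T.~Tao
for multiple averages. We show that Host's theorem follows in a few
lines from its elementary converse and one symmetry of the cube. The
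only tools are the mean ergodic theorem and H\"older's inequality. We
add a short direct proof of the convergence theorem, for uniform
averages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A \emph{system} is a standard probability space with $d$ commuting
invertible measure preserving transformations. We do not assume
ergodicity. The following result is due to Tao~\cite{T} for ordinary
averages and to Austin~\cite{A1} in general.

\begin{theorem}[Tao, Austin]
\label{th:conv}
Let $(X,\mu,S_1,\dots,S_d)$ be a system and let $(I_j)$ be intervals of
$\Z$ with $|I_j|\to\infty$. If $f_1,\dots,f_d\in L^\infty(\mu)$, then
$$
 \frac1{|I_j|}\sum_{n\in I_j}S_1^nf_1\cdots S_d^nf_d
$$
has a limit in $L^2(\mu)$ as $j\to\infty$.
\end{theorem}

Other proofs were found by Towsner~\cite{To}, Host~\cite{H} and
Walsh~\cite{W}. Austin works in a well behaved extension of the system,
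obtained as an inverse limit. Host discovered that an explicit extension
suffices, namely a finite power of $X$ with a measure modelled on those
of Host and Kra~\cite{HK}. His result has since been applied to cubic
averages~\cite{C1}, multiple recurrence~\cite{C2}, pointwise
convergence~\cite{DS} and multiplicative actions~\cite{CKT}. Our main
purpose is to give a simple proof of it.

\subsection{Host's theorem}
Let $(X,\mu,T_1,\dots,T_d)$ be a system. We write $\CI(T_i)$ for the
$\sigma$-algebra of $T_i$-invariant sets and put
$$
 \CW(X)=\CI(T_1)\vee\dots\vee\CI(T_d)\ .
$$
The notation $f\perp\CW(X)$ means that $\E(f\mid\CW(X))=0$.

The coordinates $x_\epsilon$ of $X^*=X^{2^d}$ are indexed by
$\epsilon\in\{0,1\}^d$, and $\emptyset$ stands for $00\dots0$. The
\emph{side transformation} $T_i^*$ applies $T_i$ to the coordinates with
$\epsilon_i=0$ and fixes the others. The \emph{box measure} $\mu^*$,
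whose construction is recalled in Section~\ref{sec:box}, makes
$(X^*,\mu^*,T_1^*,\dots,T_d^*)$ an extension of $X$, with factor map
$\pi(x)=x_\emptyset$. The \emph{box seminorm} of a real function
$f\in L^\infty(\mu)$ is given by
\begin{equation}
\label{eq:norm}
 \nnorm f^{2^d}=\int\prod_{\epsilon\in\{0,1\}^d}f(x_\epsilon)\,d\mu^*(x)\ .
\end{equation}
The system $X^*$ has its own box seminorm, written $\nnorm\cdot^*$.

\begin{theorem}[Host]
\label{th:magic}
The system $X^*$ is \emph{magic}: every $F\in L^\infty(\mu^*)$ with
$F\perp\CW(X^*)$ satisfies $\nnorm F^*=0$.
\end{theorem}

The only proof we know of is the original one~\cite[Theorem~2]{H}. It
introduces a characteristic $\sigma$-algebra on $X$ and uses it, with
the Cauchy--Schwarz--Gowers and triangle inequalities for the seminorms,
to reduce to special functions $F$. It then expands $\nnorm F^*$ as an
iterated limit in $2d$ variables, regroups the $4^d$ factors, and
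concludes by a uniform estimate that takes $d$ applications of the
finite van der Corput lemma. None of these steps is needed below.

Magic extensions can also be obtained from the \emph{sated} extensions
of Austin~\cite{A2}; see~\cite{CZ} and~\cite[Lemma~3.9]{DS}. This gives
an abstract extension and does not prove that $X^*$ is magic. We do,
however, borrow the point of view of satedness: we test a function
against all extensions at once, and so never have to compute
$\nnorm F^*$.

\subsection{Plan of the proof}
We use two facts, valid for every system $X$ and proved in
Section~\ref{sec:box}. The first contains the converse of
Theorem~\ref{th:magic}.

\begin{proposition}
\label{prop:null}
For $f\in L^\infty(\mu)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\nnorm f=0$;
\item[(b)] $f\circ p\perp\CW(Y)$ for every extension $p\colon Y\to X$;
\item[(c)] $f\circ\pi\perp\CW(X^*)$.
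\end{enumerate}
\end{proposition}

For $F\in L^2(\mu^*)$ put $PF=F-\E(F\mid\CW(X^*))$. The second fact says
that this projection preserves the functions of $x_\emptyset$.

\begin{proposition}
\label{prop:corner}
For every $f\in L^\infty(\mu)$ there is $u\in L^\infty(\mu)$ such that
$P(f\circ\pi)=u\circ\pi$.
\end{proposition}

Note also that $T_i^*$ fixes $x_\epsilon$ when $\epsilon_i=1$. Hence
\begin{equation}
\label{eq:others}
 x\mapsto x_\epsilon\text{ is $\CW(X^*)$-measurable for every }
 \epsilon\neq\emptyset\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:magic} from the two propositions]
Let $p\colon Y\to X^*$ be any extension. We claim that
\begin{equation}
\label{eq:claim}
 (PF)\circ p\perp\CW(Y)\quad\text{for every }F\in L^2(\mu^*)\ .
\end{equation}
By~\eqref{eq:others}, linearity and density, we may take
$F=(f\circ\pi)\cdot G$, where $f$ and $G$ are bounded and $G$ is
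$\CW(X^*)$-measurable. With $u$ as in Proposition~\ref{prop:corner},
$$
 PF=(u\circ\pi)\cdot G\ .
$$
The function $u$ satisfies~(c), and therefore~(b). Since $Y$ is an
extension of $X$, we get $u\circ\pi\circ p\perp\CW(Y)$. Multiplying by
the bounded $\CW(Y)$-measurable function $G\circ p$
gives~\eqref{eq:claim}.

Now let $F$ be bounded with $F\perp\CW(X^*)$. Then $PF=F$,
so~\eqref{eq:claim} says that $F$ satisfies~(b) in the system $X^*$. By
Proposition~\ref{prop:null} for that system, $\nnorm F^*=0$.
\end{proof}

The ingredients are not new; our contribution is this way of combining
them. The implication (a)$\Rightarrow$(b) is standard, see for
instance~\cite[Theorem~2.5]{DS}. Proposition~\ref{prop:corner} rests on
Lemma~\ref{lem:inv} below, which is Corollary~1 of~\cite{H} and goes
back to~\cite{HK}. The reduction of~\eqref{eq:claim} to functions on $X$
is like the last step in de la Rue's construction of sated
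extensions~\cite{R}. Everything we use is proved here.

Host derives Theorem~\ref{th:conv} from Theorem~\ref{th:magic} through a
further van der Corput induction. In Section~\ref{sec:conv} we give
instead a direct proof, independent of the rest of the paper, which
condenses arguments of Walsh~\cite{W} and Austin~\cite{A3}.

\section{The box measure and the two propositions}
\label{sec:box}

\subsection{Notation}
Functions are real valued, $Sf$ means $f\circ S$, and
$(g\otimes h)(y,y')=g(y)h(y')$. We write $\Av_{n\in I}$ for the average
over a finite set $I$, and $\Av_{n<N}$ when $I=\{0,\dots,N-1\}$.

Let $S$ be an invertible measure preserving transformation of $(Y,\nu)$.
The \emph{relative square} $\lambda=\nu\times_{\CI(S)}\nu$ is the measure
on $Y\times Y$ such that, for bounded $g$ and $h$,
\begin{equation}
\label{eq:square}
\begin{split}
 \int g\otimes h\,d\lambda
 &=\int\E(g\mid\CI(S))\,\E(h\mid\CI(S))\,d\nu\\
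 &=\lim_{N\to\infty}\Av_{n<N}\int S^ng\cdot h\,d\nu\ .
\end{split}
\end{equation}
The first equality is the definition and the second is the mean ergodic
theorem. We read from~\eqref{eq:square} that both marginals of $\lambda$
are $\nu$, and that $\lambda$ is preserved by $S\times\id$, by
$\id\times S$, and by $U\times U$ whenever $U$ preserves $\nu$ and
commutes with $S$.

\subsection{The measure and the seminorm}
These definitions are those of~\cite{H}. For $1\leq k\leq d$, index the
coordinates of $X^{2^k}$ by $\{0,1\}^k$ and write
$X^{2^k}=X^{2^{k-1}}\times X^{2^{k-1}}$, the first factor carrying the
coordinates with $\epsilon_k=0$. On any power of $X$, let $T_i^\Delta$
apply $T_i$ to all coordinates. Put
$$
 \mu_0=\mu\ ,\qquad
 \mu_k=\mu_{k-1}\times_{\CI(T_k^\Delta)}\mu_{k-1}\ ,\qquad
 \mu^*=\mu_d\ .
$$
For $i\leq k$, let $T_i^*$ and $R_i$ be the transformations of $X^{2^k}$
that apply $T_i$ only to the coordinates with $\epsilon_i=0$, and only
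to those with $\epsilon_i=1$, respectively. All these transformations
commute. On $X^{2^k}$ we have
$$
 T_k^*=T_k^\Delta\times\id\ ,\qquad R_k=\id\times T_k^\Delta\ ,
$$
while every $T_i^\Delta$, and every $T_i^*$ or $R_i$ with $i<k$, has the
form $U\times U$, with $U$ the transformation of the same name on
$X^{2^{k-1}}$. By induction they all preserve $\mu_k$, and all the
marginals of $\mu_k$ on $X$ equal $\mu$. In particular $\pi$ is a factor
map.

For $1\leq k\leq d$, define $\nnorm f_k\geq0$ by~\eqref{eq:norm} with $k$
and $\mu_k$ in place of $d$ and $\mu^*$; the integral is nonnegative
by~\eqref{eq:square}. Put also $\nnorm f_0=\int f\,d\mu$, which may be
negative. Then~\eqref{eq:square} gives
\begin{equation}
\label{eq:rec}
 \nnorm f_k^{2^k}=\lim_{N\to\infty}\Av_{n<N}
 \nnorm{T_k^nf\cdot f}_{k-1}^{2^{k-1}}\qquad(1\leq k\leq d)\ .
\end{equation}
We shall not need to know that $\nnorm\cdot=\nnorm\cdot_d$ satisfies the
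triangle inequality.

\subsection{Proof of Proposition~\ref{prop:null}}
Condition~(c) is a special case of~(b), and it implies~(a)
by~\eqref{eq:norm} and~\eqref{eq:others}.

It remains to show that (a) implies (b). By~\eqref{eq:rec} and induction
on $k$, the quantities $\nnorm f_k$ do not change when $f$ is lifted to
an extension, so we may take $Y=X$. The products $g_1\cdots g_d$, where
$g_i$ is $T_i$-invariant and $|g_i|\leq1$, span a dense subspace of
$L^2(\CW(X))$. It is therefore enough to prove that, for all such $g_i$
and all bounded $f$,
$$
 \int fg_1\cdots g_k\,d\mu\leq\nnorm f_k\qquad(0\leq k\leq d)\ .
$$
For $k=0$ this is an equality. If it holds for $k-1$, then
\begin{align*}
 \Bigl(\int fg_1\cdots g_k\,d\mu\Bigr)^2
 &\leq\bigl\Vert\E\bigl(fg_1\cdots g_{k-1}\mid\CI(T_k)\bigr)\bigr\Vert_2^2\\
 &=\lim_{N\to\infty}\Av_{n<N}\int(T_k^nf\cdot f)
   \prod_{i<k}(T_k^ng_i\cdot g_i)\,d\mu\\
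 &\leq\limsup_{N\to\infty}\Av_{n<N}\nnorm{T_k^nf\cdot f}_{k-1}
 \leq\nnorm f_k^2\ .
\end{align*}
The induction hypothesis applies because $T_k^ng_i\cdot g_i$ is
$T_i$-invariant and bounded by $1$. The last step is~\eqref{eq:rec},
together with H\"older's inequality when $k\geq2$.\qed

\subsection{Proof of Proposition~\ref{prop:corner}}
We use the transformations $R_i$.

\begin{lemma}
\label{lem:inv}
If $H\in L^2(\mu_k)$ is invariant under $R_1,\dots,R_k$, then $H$ is
almost everywhere equal to a function of $x_\emptyset$.
\end{lemma}

\begin{proof}
This is trivial for $k=0$. Let $k\geq1$, let
$g,h\in L^\infty(\mu_{k-1})$, and put $\bar h=\E(h\mid\CI(T_k^\Delta))$.
Expanding $\int(\bar h\otimes1-1\otimes\bar h)^2\,d\mu_k$
by~\eqref{eq:square} gives $0$. So, by the mean ergodic theorem for
$R_k=\id\times T_k^\Delta$,
$$
 \E\bigl(g\otimes h\mid\CI(R_k)\bigr)=g\otimes\bar h=(g\bar h)\otimes1\ .
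$$
By linearity and density, the $R_k$-invariant function $H$ has the form
$H'\otimes1$ with $H'\in L^2(\mu_{k-1})$. Then $H'$ is invariant under
$R_1,\dots,R_{k-1}$, and we conclude by induction.
\end{proof}

Each $R_i$ is an automorphism of the system
$(X^*,\mu^*,T_1^*,\dots,T_d^*)$. It therefore preserves $\CW(X^*)$ and
commutes with $P$. It also fixes $f\circ\pi$, and hence $P(f\circ\pi)$.
By Lemma~\ref{lem:inv}, the bounded function $P(f\circ\pi)$ depends only
on $x_\emptyset$.\qed

This completes the proof of Theorem~\ref{th:magic}.

\begin{remark}
Condition~(b) does not involve the order of the transformations. So
Theorem~\ref{th:magic} holds whichever order of $T_1^*,\dots,T_d^*$ is
used to define $\nnorm\cdot^*$.
\end{remark}

\section{Proof of Theorem~\ref{th:conv}}
\label{sec:conv}

The change of variable in Lemma~\ref{lem:dual} is the key idea of
Walsh~\cite{W}. An orthogonal decomposition replaces his finitary
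estimates in Tao's nonstandard version~\cite{T2} and in Austin's
version~\cite{A3}, and the latter also takes limits of measures on a
sequence space. These works treat the more general polynomial averages
for nilpotent groups. What we save with respect to~\cite{A3} is the
coupling: our limit measure need not be joined to $X$, nor be invariant
under any additional transformation.

We argue by induction on $d$, starting from the mean ergodic theorem for
$d=1$. Let $d\geq2$ and suppose the theorem known for all systems of
$d-1$ transformations. We may assume that $|f_i|\leq1$ for all $i$.

\subsection{Averaging the induction hypothesis}
For $m\in\Z$, $j\geq1$ and $2\leq i\leq d$, put
$$
 u_{i,m}=f_i\cdot S_1^{-m}S_i^mf_i\ ,\qquad
 B_{j,m}=\Av_{n\in I_j}\prod_{i=2}^dS_i^nu_{i,m}\ .
$$

\begin{lemma}
\label{lem:compact}
For every infinite set $K$ of positive integers,
$$
 \delta_K(j,j'):=\liminf_{k\in K,\ k\to\infty}\ \Av_{m\in I_k}
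 \norm{B_{j,m}-B_{j',m}}_1
$$
tends to $0$ as $j,j'\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact metrizable space of all maps from $\Z^{d-1}$
to $[-1,1]^{d-1}$. Let $\sigma_2,\dots,\sigma_d$ be its shifts and write
$\omega(0)=(\phi_2(\omega),\dots,\phi_d(\omega))$. Define
$\Phi_m\colon X\to\Omega$ by
$$
 \Phi_m(x)(n_2,\dots,n_d)=
 \bigl(u_{i,m}(S_2^{n_2}\cdots S_d^{n_d}x)\bigr)_{2\leq i\leq d}\ .
$$
As $\Phi_m\circ S_i=\sigma_i\circ\Phi_m$ for $2\leq i\leq d$, the image
$\nu_m$ of $\mu$ under $\Phi_m$ is shift invariant. Moreover
$B_{j,m}=C_j\circ\Phi_m$, where
$$
 C_j=\Av_{n\in I_j}\prod_{i=2}^d\sigma_i^n\phi_i
$$
is continuous and does not depend on $m$. Along a subsequence of $K$,
the measures $\Av_{m\in I_k}\nu_m$ converge weakly to a shift invariant
probability measure $\nu$. Hence
$\delta_K(j,j')\leq\norm{C_j-C_{j'}}_{L^1(\nu)}$. This tends to $0$ by
the induction hypothesis for $(\Omega,\nu,\sigma_2,\dots,\sigma_d)$.
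\end{proof}

\subsection{Dual functions}
Put $w_n=\prod_{i=2}^dS_i^nf_i$. We define a contraction $A_j$ of
$L^2(\mu)$ and its adjoint $D_j$ by
$$
 A_jf=\Av_{n\in I_j}w_n\cdot S_1^nf\ ,\qquad
 D_jh=\Av_{m\in I_j}S_1^{-m}(w_mh)\ .
$$
The averages of Theorem~\ref{th:conv} are the functions $A_jf_1$.

\begin{lemma}
\label{lem:dual}
Suppose that $|h_k|\leq1$ and that $D_kh_k\to g$ weakly in $L^2(\mu)$ as
$k\to\infty$ along an infinite set $K$. Then $(A_jg)$ converges in
$L^1(\mu)$.
\end{lemma}

\begin{proof}
By commutativity, $w_n\cdot S_1^{-m}w_{m+n}=\prod_{i=2}^dS_i^nu_{i,m}$.
Changing $m$ into $m+n$, we obtain
$$
 A_jD_kh_k=\Av_{n\in I_j}\ \Av_{m\in I_k-n}
 S_1^{-m}h_k\cdot\prod_{i=2}^dS_i^nu_{i,m}\ .
$$
Replacing $I_k-n$ by $I_k$ changes the inner average by at most
$2|n|/|I_k|$. Thus, for fixed $j$,
$$
 \Bigl\Vert A_jD_kh_k-\Av_{m\in I_k}S_1^{-m}h_k\cdot B_{j,m}
 \Bigr\Vert_\infty\to0\quad\text{as }k\to\infty\ .
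$$
The $L^1$ norm is weakly lower semicontinuous on $L^2(\mu)$, so
$$
 \norm{(A_j-A_{j'})g}_1
 \leq\liminf_{k\in K,\ k\to\infty}\norm{(A_j-A_{j'})D_kh_k}_1
 \leq\delta_K(j,j')\ .
$$
By Lemma~\ref{lem:compact}, $(A_jg)$ is a Cauchy sequence in $L^1(\mu)$.
\end{proof}

\subsection{Conclusion}
Let $V$ be the set of $f\in L^2(\mu)$ for which $(A_jf)$ converges in
$L^1(\mu)$. It is a closed subspace, since $\norm{A_jf}_1\leq\norm f_2$.
Let $f$ be orthogonal to $V$ and let $h_k$ be the sign of $A_kf$, so that
$$
 \norm{A_kf}_1=\int f\cdot D_kh_k\,d\mu\ .
$$
Every subsequence of the bounded sequence $(D_kh_k)$ has a weakly
convergent subsequence, whose limit lies in $V$ by Lemma~\ref{lem:dual}.
Hence $\norm{A_kf}_1\to0$. So $f$ belongs to $V$, and $f=0$.

Therefore $V=L^2(\mu)$. In particular the functions $A_jf_1$ converge in
$L^1(\mu)$, and, being uniformly bounded, they converge in
$L^2(\mu)$.\qed

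\end{document}
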